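\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\nd}{\mathsf{n}}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\title{The range of validity of Stein's superharmonic theorem under unknown scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stein proved that, when the variance is known, every superharmonic prior gives a minimax estimator of a $p$-variate normal mean. We determine when this remains true if the variance is unknown, is estimated with $n$ degrees of freedom, and is given a power prior. For the usual prior $d\sigma/\sigma$ and $n\geq 2p-2$, the theorem holds in full generality, and simultaneously for all spherically symmetric errors. The proof solves a differential inequality based on Stein's unbiased risk estimate (SURE). It also gives the sharp boundary for the exponent of the scale prior when $n\geq 6p-14$. For each fixed $n$, however, the theorem is false in high dimension, even for normal scale mixture priors. The transition occurs when $n$ is of order $\log p$: for large $p$, the theorem holds if $n\geq 51\log p$ and fails if $n\leq 3\log p$.
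\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $X$ and $S$ be independent with
\begin{equation}\label{eq:model}
 X\sim N_p(\theta,\sigma^2I_p),\quad S\sim\sigma^2\chi^2_n,\qquad p\geq3,\quad n\geq1.
\end{equation}
Neither $\theta$ nor $\eta=1/\sigma^2$ is known, and an estimator $\delta$ of $\theta$ is judged by its risk
\begin{equation*}
 R(\theta,\sigma^2,\delta)=E\|\delta(X,S)-\theta\|^2/\sigma^2 .
\end{equation*}
The estimator $X$ is minimax with constant risk $p$, so $\delta$ is minimax exactly when its risk never exceeds $p$. We consider generalized priors
\begin{equation}\label{eq:prior}
 \pi(\theta)\,\eta^{a}\,d\theta\,d\eta,\qquad a>-n/2-1 .
\end{equation}
The choice $a=-1$ is the standard non-informative prior on the scale. The generalized Bayes estimator is
\begin{equation}\label{eq:bayes}
 \delta_\pi(x,s)=\frac{E[\eta\theta\mid x,s]}{E[\eta\mid x,s]}
 =\frac{\int\theta\,(s+\|x-\theta\|^2)^{-(p+n)/2-a-2}\pi(\theta)\,d\theta}
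 {\int(s+\|x-\theta\|^2)^{-(p+n)/2-a-2}\pi(\theta)\,d\theta}.
\end{equation}

For known $\sigma^2$, \cite{Stein-1981} showed that the generalized Bayes estimator is minimax whenever $\pi$ is superharmonic. No symmetry is required of $\pi$, and the class is closed under mixtures. These two features underlie the multiple shrinkage estimators of \cite{George-1986} and the singular value shrinkage prior of \cite{Matsuda-Komaki-2015}. See also \cite{FSW-1998} and, for recent work on multiple shrinkage, \cite{BSG-2026}.

For unknown $\sigma^2$, minimaxity of Bayes rules has been established one family of priors at a time. \cite{Strawderman-1973}, \cite{Lin-Tsai-1973}, \cite{MS-2005} and \cite{Wells-Zhou-2008} treated hierarchical normal priors centered at a single point. Within the class \eqref{eq:prior}, the closest results concern $\pi(\theta)=\|\theta\|^{-b}$; see \cite{Maruyama-2003}, \cite{FS-2010} and \cite{MS-2020}. For $b=p-2$ and $a=0$, \cite{Kubokawa-1991} proved that $\delta_\pi$ dominates the James--Stein estimator, and \cite{MS-2023} proved that it is admissible. For these power priors $\delta_\pi$ has the form $\{1-\phi(W)/W\}X$ with $W=\|X\|^2/S$, and the analysis is one-dimensional. To our knowledge it has not been settled, in either direction, whether superharmonicity alone is sufficient. That is the problem of this paper.

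\begin{definition}
A \emph{superharmonic prior} is a nonnegative superharmonic function on $\R^p$ which is not identically $0$ or $\infty$. We say that \emph{Stein's theorem holds at $(p,n,a)$} if $\delta_\pi$ is minimax for every superharmonic prior $\pi$, and that it \emph{fails} otherwise.
\end{definition}

Our starting point is the method of \cite{MS-2017}. They wrote a SURE estimate of risk difference as a first order differential expression in $\phi$, and located a boundary for admissibility by deciding when the associated inequality can be solved. We apply the method to minimaxity, for estimators with no symmetry. The scalar $\phi$ is then replaced by a vector field, and the differential expression becomes a quadratic function of that field whose coefficients are controlled by the Riesz measure of $\pi$. Put
\begin{equation}\label{eq:constants}
 k=\frac n2+a+1,\quad \nu=\frac{p-2}{2},\quad m=k+\nu,\quad c=\frac{\nu}{k},\quad
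 \kappa=a+\frac{n+2}{4}.
\end{equation}
The results are as follows.
\begin{description}
\item[Minimaxity:] Stein's theorem holds if $n\geq 2p-6-4a$. Thus for every $(p,n)$ some power prior on the scale works for all $\pi$ at once. For fixed $a$ and large $n$, it is enough that
\begin{equation*}
 n\geq 51\log p .
\end{equation*}
\item[Non-minimaxity:] For fixed $a$ and $\epsilon>0$ and large $p$, Stein's theorem fails if
\begin{equation*}
 n\leq \frac{\log p}{1-\log2+\epsilon}.
\end{equation*}
\item[Boundary for the scale prior:] Stein's theorem fails if $a<-(n+2)/4$. When $n\geq 6p-14$ it holds for all other $a$, and at $a=-(n+2)/4$ superharmonicity is both necessary and sufficient for minimaxity among regular priors.
\end{description}

Section \ref{sec:sure} contains the results that follow from the sign of SURE, and Section \ref{sec:ssd} extends the positive ones to spherically symmetric errors. The logarithmic boundary is established in Section \ref{sec:high}. Section \ref{sec:cr} lists what remains open. The lemmas are proved in Appendix \ref{sec:AP}.

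\section{SURE-based minimaxity}
\label{sec:sure}
Four lemmas precede the main result of this section, Theorem \ref{thm:sure}. Write $\nd_t$ for the $N_p(0,tI_p)$ density. The operators $\nabla$, $\dv$ and $\Delta$ act on $x$, and $\dot F=s\,\partial F/\partial s$. Let
\begin{equation}\label{eq:M}
 M(x,s)=\int_0^\infty\eta^{k-1}e^{-\eta s/2}(\pi*\nd_{1/\eta})(x)\,d\eta ,
\end{equation}
and define
\begin{gather*}
 A=-\dot M,\qquad H=A-kM,\qquad J=-\dot H,\\
 \xi=\frac HA,\qquad \rho=\frac JA,\qquad
 g=\frac{\sqrt s\,\nabla M}{2A},\qquad V=\frac{\sqrt s\,\nabla H}{2A},\qquad G=\|g\|^2 .
\end{gather*}
By \eqref{eq:bayes},
\begin{equation*}
 \delta_\pi=x+\gamma,\qquad \gamma=\frac{\nabla M}{-2\,\partial M/\partial s}=\sqrt s\,g .
\end{equation*}
The building block is the shrinkage function of the prior $\|\theta\|^{2-p}$,
\begin{equation*}
 \phi(w)=w\,\frac{\int_0^1\lambda^{\nu}(1+\lambda w)^{-m-1}d\lambda}
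 {\int_0^1\lambda^{\nu-1}(1+\lambda w)^{-m-1}d\lambda}.
\end{equation*}
The first lemma expresses all of the quantities above in terms of $\phi$.

\begin{lemma}\label{lem:structure}
Let $\pi$ be a superharmonic prior.
\begin{enumerate}
\item\label{S1} $M$ is finite and smooth for $s>0$. There is a measure $\mu$, which vanishes only if $\pi$ is constant, such that
\begin{equation*}
 H=\int(s+\|x-y\|^2)^{-m}\mu(dy),\qquad \Delta M=-4J/s .
\end{equation*}
\item\label{S2} $\phi$ is nondecreasing, and $0<\phi(w)\leq w$ and $\phi(w)<c$ for $w>0$. For $w>m$,
\begin{equation*}
 c-\phi(w)\leq \frac{3m}{k^2\log(w/m)} .
\end{equation*}
\item\label{S3} For each $(x,s)$ there is a probability measure $\omega$ on $\R^p\cup\{\infty\}$ under which $\xi,\rho,g,V$ are the means of
\begin{equation*}
 \xi_y=\frac{\nu-k\phi(w)}{m},\quad \rho_y=\frac{m\xi_y}{1+w},\quad
 g_y=-\frac{\phi(w)}{w}z,\quad V_y=-\rho_yz .
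\end{equation*}
Here $z=(x-y)/\sqrt s$ and $w=\|z\|^2$. All four functions are $0$ at $y=\infty$, and $g_y=0$ at $y=x$.
\item\label{S4} $G\leq c$, $\ 0\leq\rho\leq m\xi\leq\nu$ and $\|V\|^2\leq\rho(m\xi-\rho)$. If $g\neq0$, then $m\xi<\nu$. If $\pi$ is not constant, then $\rho>0$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{ap:structure}. \end{proof}

\begin{lemma}\label{lem:sure}
Let $\pi$ be a superharmonic prior. Then $R(\theta,\sigma^2,\delta_\pi)=p+4E[D(X,S)]$, where $D$ is the bounded function
\begin{equation}\label{eq:D}
 D=-\rho-2g\cdot V+(\rho-\kappa)G .
\end{equation}
Moreover
\begin{equation}\label{eq:Gdot}
 \dot G=(1+2\rho)G-2g\cdot V .
\end{equation}
\end{lemma}
\begin{proof} See Appendix \ref{ap:sure}. \end{proof}

For $\pi(\theta)=\|\theta\|^{2-p}$, $p+4D$ is the SURE estimate of risk used by \cite{MS-2017}. For general $\pi$ the term $g\cdot V$ can have either sign, and the next lemma shows when it is dominated by the other two.

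\begin{lemma}\label{lem:sign}
Let $\pi$ be a non-constant superharmonic prior. Then $D<0$ everywhere in each of the following cases.
\begin{enumerate}
\item\label{N1} $\nu\leq\kappa$.
\item\label{N2} $\kappa\geq0$ and $c\leq1/3$.
\end{enumerate}
\end{lemma}
\begin{proof} See Appendix \ref{ap:sign}. \end{proof}

Necessary conditions come from letting $\sigma\to0$. Call a positive $C^2$ function $\pi$ \emph{regular} if $\pi$, $1/\pi$ and the first and second derivatives of $\pi$ are bounded.

\begin{lemma}\label{lem:small}
If $\pi$ is regular, then for every $\theta$,
\begin{equation*}
 \lim_{\sigma\to0}\frac{R(\theta,\sigma^2,\delta_\pi)-p}{\sigma^2}
 =\frac nk\left\{\frac{\Delta\pi(\theta)}{\pi(\theta)}-\frac{\kappa}{k}\|\nabla\log\pi(\theta)\|^2\right\}.
\end{equation*}
\end{lemma}
\begin{proof} See Appendix \ref{ap:small}. \end{proof}

\begin{thm}\label{thm:sure}\mbox{}
\begin{enumerate}
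\item\label{T1} Suppose that $n\geq2p-6-4a$, or that $a\geq-(n+2)/4$ and $n\geq3p-8-2a$. Then Stein's theorem holds. For every non-constant superharmonic prior, the risk of $\delta_\pi$ is less than $p$ at every $(\theta,\sigma^2)$.
\item\label{T2} If $a<-(n+2)/4$, Stein's theorem fails for every $p\geq3$.
\item\label{T3} Suppose $n\geq6p-14$. Then Stein's theorem holds if and only if $a\geq-(n+2)/4$. When $a=-(n+2)/4$ and $\pi$ is regular, $\delta_\pi$ is minimax if and only if $\pi$ is superharmonic.
\end{enumerate}
\end{thm}
\begin{proof}
[Part \ref{T1}] The two hypotheses are those of Lemma \ref{lem:sign}, so the claim follows from Lemma \ref{lem:sure}. A constant $\pi$ gives $\delta_\pi=X$.

[Part \ref{T2}] Let $\pi$ be $1$ plus the convolution of $\|\theta\|^{2-p}$ with a smooth, radial probability density supported by the unit ball. This prior is regular and superharmonic, and equals $1+\|\theta\|^{2-p}$ for $\|\theta\|>1$. There $\Delta\pi=0$ and $\nabla\pi\neq0$. As $\kappa<0$, the limit in Lemma \ref{lem:small} is positive.

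[Part \ref{T3}] If $\kappa\geq0$, then $k\geq(n+2)/4\geq3\nu$. The first claim therefore follows from Parts \ref{T1} and \ref{T2}. When $\kappa=0$, Lemma \ref{lem:small} shows that minimaxity forces $\Delta\pi\leq0$.
\end{proof}

\begin{remark}\label{rem:examples}
For $a=-1$, Part \ref{T1} applies when $n\geq2p-2$. A sample of size $N$ from $N_p(\theta,\sigma^2I_p)$ has $n=p(N-1)$, so every $N\geq3$ is covered, in every dimension. The theorem applies in particular to the priors
\begin{equation*}
 \pi(\theta)=\sum\nolimits_j w_j\operatorname{dist}(\theta,L_j)^{2-d_j},\qquad w_j>0,
\end{equation*}
where the $L_j$ are finitely many affine subspaces of codimensions $d_j\geq3$. This gives generalized Bayes minimax versions of the multiple shrinkage estimators of \cite{George-1986} under unknown scale. It also applies to the prior of \cite{Matsuda-Komaki-2015} for a matrix of means.
\end{remark}

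\subsection{Spherically symmetric errors}
\label{sec:ssd}
Suppose now that $(X-\theta,U)$ is spherically symmetric on $\R^{p+n}$, with finite second moment and no atom at the origin, and let $S=\|U\|^2$. As \cite{Maruyama-2003} observed, a prior of the form \eqref{eq:prior} leads to the same rule \eqref{eq:bayes} for every spherical density for which the posterior expectations exist. That a pointwise inequality for SURE is distribution-free in this setting is also well known; see \cite{CFR-1989} and Section 2.1 of \cite{MS-2017}.

\begin{thm}\label{thm:ssd}
Under the hypotheses of Part \ref{T1} of Theorem \ref{thm:sure}, $E\|\delta_\pi-\theta\|^2<E\|X-\theta\|^2$ for every non-constant superharmonic prior and every such distribution.
\end{thm}
\begin{proof}
Appendix \ref{ap:sure} exhibits a continuous vector field $\Phi$ on $\R^{p+n}$ with divergence $4D$ and
\begin{equation*}
 \Phi(x,u)\cdot(x-\theta,u)=\|\delta_\pi-\theta\|^2-\|x-\theta\|^2 .
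\end{equation*}
Condition on $\|(X-\theta,U)\|=r$. By the divergence theorem, the conditional mean of the right side is $4r^2/(p+n)$ times the average of $D$ over the ball of radius $r$ about $(\theta,0)$. This is negative by Lemma \ref{lem:sign}.
\end{proof}

\section{The boundary in the dimension in the Normal case}
\label{sec:high}
We return to the model \eqref{eq:model} and keep $a$ fixed.

\subsection{Minimaxity when $n$ is a large multiple of $\log p$}
Instead of asking for $D\leq0$ at each point, we integrate the differential identity \eqref{eq:Gdot} against the distribution of $S$. This removes the term $g\cdot V$ except on the event that $S$ exceeds its mean by about one half. The following lemma bounds what is lost on that event by what is gained at a smaller value of $S$. Let $f(t)=t^ke^{-t}/\Gamma(k+1)$.

\begin{lemma}\label{lem:compare}
For every superharmonic prior there is a function $\Psi(x,s)\geq0$ such that
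\begin{equation*}
 \rho\xi\leq\Psi,\qquad(\rho-1)_+\leq(k+1)\Psi,\qquad \Psi(x,s)\leq K\rho(x,5s/6),
\end{equation*}
where $K=(6/5)(36/35)^kf(k)^{-2}$.
\end{lemma}
\begin{proof} See Appendix \ref{ap:compare}. \end{proof}

\begin{thm}[Minimaxity]\label{thm:exp}
There is an $n_0=n_0(a)$ such that Stein's theorem holds whenever $n\geq\max(n_0,51\log p)$. For non-constant $\pi$ the risk is then everywhere less than $p$.
\end{thm}
\begin{proof}
Let $T=S/(2\sigma^2)$, a gamma variable with shape $n/2$, and put
\begin{equation*}
 N=n/2+1+\kappa=3n/4+O(1),\qquad t_1=N-3\sqrt N,\qquad t_2=N-2\sqrt N .
\end{equation*}
Take $n$ so large that $k\geq1$, $t_1>0$ and $\kappa\geq2\sqrt N\geq4$. Let $\zeta(t)$ be $0$ for $t\leq t_1$, be $1$ for $t\geq t_2$, and be linear in between. We write $\zeta$ for $\zeta(T)$. Both $G$ and $\dot G$ are bounded, so integration by parts in $\log s$ gives
\begin{equation*}
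 E[(1-\zeta)\dot G]=E\bigl[\{(1-\zeta)(T-n/2)+T\zeta'(T)\}G\bigr].
\end{equation*}
By \eqref{eq:Gdot},
\begin{equation*}
 -2g\cdot V=-2\zeta\,g\cdot V+(1-\zeta)\{\dot G-(1+2\rho)G\}.
\end{equation*}
Substituting in \eqref{eq:D}, we obtain
\begin{equation}\label{eq:ED}
 E[D]=E\bigl[-\rho-2\zeta\,g\cdot V+(2\zeta-1)\rho G-b(T)G\bigr],
\end{equation}
where
\begin{equation*}
 b(t)=\kappa-\{1-\zeta(t)\}(t-n/2-1)-t\zeta'(t).
\end{equation*}
For $t<t_2$ we have $\{1-\zeta(t)\}(t-n/2-1)\leq\kappa-2\sqrt N$ and $t\zeta'(t)\leq\sqrt N$. For $t>t_2$ we have $b(t)=\kappa$. Hence $b\geq2$.

Now $-2\zeta g\cdot V-G\leq\zeta^2\|V\|^2$ and $(2\zeta-1)\rho-1\leq\zeta(\rho-1)_+$. By Part \ref{S4} of Lemma \ref{lem:structure} and Lemma \ref{lem:compare},
\begin{equation*}
 \|V\|^2+(\rho-1)_+G\leq\{m+(k+1)c\}\Psi\leq3m\Psi .
\end{equation*}
Thus \eqref{eq:ED} yields
\begin{equation*}
 E[D]\leq-E[\rho(X,S)]+3mK\,E[\rho(X,5S/6);\,T>t_1].
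\end{equation*}
The density of $5T/6$ at $t$ is $(6/5)^{n/2}e^{-t/5}$ times the density of $T$ at $t$. The last expectation is therefore at most $(6/5)^{n/2}e^{-t_1/6}E[\rho(X,S)]$. Since $m\leq pk$ and $f(k)^{-2}=O(k)$,
\begin{equation*}
 3mK(6/5)^{n/2}e^{-t_1/6}
 \leq p\exp\left\{-\frac n2\left(\frac14-\log\frac{216}{175}\right)+O(\sqrt n)\right\}.
\end{equation*}
Finally, $\{1/4-\log(216/175)\}/2>0.0197>1/51$. So the right side is less than $1$ when $\log p\leq n/51$ and $n$ is large. Then $E[D]<0$ unless $\pi$ is constant.
\end{proof}

\subsection{Non-minimaxity when $n$ is a small multiple of $\log p$}
Fix $\alpha\in(0,1/10)$ and let $p\to\infty$. In this subsection $n$ is any positive integer with $k>0$ and $n\leq4\log p$. The symbols $O$ and $o$ are uniform in $n$, with constants depending only on $a$ and $\alpha$. Note that $k/n$ is bounded above and away from zero. Put
\begin{equation*}
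 L=p^\alpha,\qquad s_0=2k(2+\alpha),
\end{equation*}
and consider the normal scale mixture
\begin{equation}\label{eq:counter}
 \pi(\theta)=\varepsilon\int_0^\infty\nd_\tau(\theta)\,d\tau+\int_{L+1}^\infty\nd_\tau(\theta)\,d\tau,
 \qquad\varepsilon>0 .
\end{equation}
The two integrals are the Newtonian potentials of a point mass and of $\nd_{L+1}$, so $\pi$ is superharmonic. Its Bayes rule has the form $\delta_\pi=\{1-\psi(x,s)\}x$. The next lemma shows that this rule can behave like a preliminary test estimator, which applies James--Stein shrinkage only when $s$ is large.

\begin{lemma}\label{lem:switch}
There is a choice of $\varepsilon$ such that, uniformly over
\begin{equation}\label{eq:range}
 \bigl|\|x\|^2-pL\bigr|\leq3\sqrt{pL}\log p,\qquad p^{-4}\leq s\leq(\log p)^2,
\end{equation}
we have
\begin{equation*}
 \psi(x,s)=
 \begin{cases}
  O(\sqrt{L/p}) & \text{if } s\leq s_0-L^{-1/4},\\
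  \{1+o(1)\}\,s/(2kL) & \text{if } s\geq s_0+L^{-1/4}.
 \end{cases}
\end{equation*}
\end{lemma}
\begin{proof} See Appendix \ref{ap:switch}. \end{proof}

\begin{thm}[Non-minimaxity]\label{thm:fail}
For each $\epsilon>0$ there is a $p_0=p_0(a,\epsilon)$ such that Stein's theorem fails whenever $p\geq p_0$ and $\log p\geq(1-\log2+\epsilon)n$. The prior may be taken to be of the form \eqref{eq:counter}.
\end{thm}
\begin{proof}
The hypothesis implies $n\leq4\log p$. Take $\varepsilon$ from Lemma \ref{lem:switch}, $\sigma=1$ and $\|\theta\|^2=p(L-1)$. With $Z=X-\theta$ we have $R(\theta,1,\delta_\pi)-p=E[Y]$, where
\begin{equation}\label{eq:Y}
 Y=\psi^2\|X\|^2-2\psi\,X\cdot Z\geq-\frac{(X\cdot Z)^2}{\|X\|^2}\geq-\|Z\|^2 .
\end{equation}
Let $\mathcal E$ be the event
\begin{equation*}
 |\theta\cdot Z|\leq\sqrt{pL}\log p,\qquad\bigl|\|Z\|^2-p\bigr|\leq\sqrt p\log p,\qquad p^{-4}\leq S\leq(\log p)^2 .
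\end{equation*}
Standard normal and chi-square tail bounds give $P(\mathcal E^c)=O(p^{-2})$. By \eqref{eq:Y} and the Cauchy--Schwarz inequality, $E[Y;\mathcal E^c]\geq-O(1)$.

On $\mathcal E$, \eqref{eq:range} holds, $\|X\|^2=pL\{1+o(1)\}$ and $X\cdot Z=p\{1+o(1)\}$. For large $p$ there are three cases.
\begin{enumerate}
\item If $S\leq s_0-L^{-1/4}$, then $Y\geq-2\psi X\cdot Z\geq-O(\sqrt{pL})$.
\item If $|S-s_0|<L^{-1/4}$, then $Y\geq-2p/L$ by \eqref{eq:Y}.
\item If $S\geq s_0+L^{-1/4}$, then $S/(2k)\geq2+\alpha$, and
\begin{equation*}
 Y=\psi p\left[\{1+o(1)\}\frac{S}{2k}-2+o(1)\right]\geq\frac{\alpha p}{L}.
\end{equation*}
\end{enumerate}
Let $P_0=P(s_0+1\leq S\leq s_0+2)$. The logarithmic derivative of the $\chi^2_n$ density is $O(1)$ on $[s_0/2,s_0+2]$, so the second case has probability $O(L^{-1/4})P_0$. Hence
\begin{equation}\label{eq:lower}
 R(\theta,1,\delta_\pi)-p\geq\{\alpha-o(1)\}\frac{p}{L}P_0-O(\sqrt{pL}).
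\end{equation}
Since $s_0=(2+\alpha)n+O(1)$, Stirling's formula gives
\begin{equation*}
 \log P_0\geq-\frac n2(1-\log2+\alpha)-O(\log\log p).
\end{equation*}
Choose $\alpha$ so small that $(1-3\alpha)(1-\log2+\epsilon)>1-\log2+\alpha$. Then $P_0\sqrt p\,L^{-3/2}\to\infty$ uniformly in $n$, and \eqref{eq:lower} is positive for large $p$.
\end{proof}

\begin{remark}[The critical dimension]\label{rem:critical}
If $\pi$ does not depend on the last coordinate of $\theta$, then $\delta_\pi$ estimates that coordinate by $X_p$ and the others by the corresponding rule in dimension $p-1$. Failure in one dimension therefore implies failure in all higher dimensions. Hence there is a $p_\star(n,a)\geq2$ such that Stein's theorem holds exactly for $3\leq p\leq p_\star(n,a)$. It is finite by Theorem \ref{thm:fail}, and Theorems \ref{thm:exp} and \ref{thm:fail} give
\begin{equation}\label{eq:critical}
 \frac1{51}\leq\liminf_{n\to\infty}\frac{\log p_\star(n,a)}{n}
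 \leq\limsup_{n\to\infty}\frac{\log p_\star(n,a)}{n}\leq1-\log2 .
\end{equation}
\end{remark}

\section{Concluding remark}
\label{sec:cr}
Under unknown scale, superharmonicity of the prior guarantees minimaxity up to a critical dimension and not beyond it. That dimension is at least $n/2+3+2a$, rounded down, and it grows exponentially in $n$. The failure occurs because a prior on $\theta$ alone can make the decision to shrink depend sharply on $S$, so that shrinkage is applied just when the variance is overestimated.

We have found the order of $\log p_\star$ but not the constant: the two bounds in \eqref{eq:critical} differ, and we have not shown that the limit exists. We also do not know whether the distribution-free conclusion of Theorem \ref{thm:ssd} extends to the range of Theorem \ref{thm:exp}.

\appendix
\section{Proofs}
\label{sec:AP}

\subsection{Proof of Lemma \ref{lem:structure}}
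\label{ap:structure}
\subsubsection{Part \ref{S1}}
By the Riesz decomposition theorem \citep[Chapter 4]{AG-2001}, a nonnegative superharmonic function on $\R^p$, $p\geq3$, is the sum of a nonnegative constant and $\int\|\theta-y\|^{2-p}\mu(dy)$, for a measure $\mu$ with $\int(1+\|y\|)^{2-p}\mu(dy)<\infty$. Also $\|\theta\|^{2-p}$ is a constant multiple of $\int_0^\infty\nd_\tau(\theta)d\tau$. Insert this in \eqref{eq:M}, substitute $\tau+1/\eta=1/(\eta\lambda)$ and integrate over $\eta$. After absorbing a constant into $\mu$, we get
\begin{equation*}
 M=c_0s^{-k}+\int M_y\,\mu(dy),\qquad M_y=\int_0^1\lambda^{\nu-1}(s+\lambda r)^{-m}d\lambda,
\end{equation*}
where $c_0\geq0$ and $r=\|x-y\|^2$. Locally uniformly in $(x,s)$, $M_y$ and each of its derivatives are $O((1+\|y\|)^{2-p})$. So $M$ is finite and may be differentiated under the integral.

Define $A_y,H_y,J_y$ from $M_y$ as $A,H,J$ are defined from $M$, and let
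\begin{equation*}
 I_j=\int_0^1\lambda^{\nu-1+j}(s+\lambda r)^{-m-1}d\lambda .
\end{equation*}
Then $A_y=msI_0$ and $M_y=sI_0+rI_1$. Hence
\begin{equation}\label{eq:Hy}
 H_y=\nu sI_0-krI_1=\int_0^1\frac{d}{d\lambda}\{\lambda^\nu(s+\lambda r)^{-m}\}\,d\lambda=(s+r)^{-m}.
\end{equation}
Similarly, since $\nu+1=p/2$,
\begin{equation*}
 \Delta M_y=-4m\int_0^1\frac{d}{d\lambda}\{\lambda^{\nu+1}(s+\lambda r)^{-m-1}\}\,d\lambda
 =-4m(s+r)^{-m-1}=-4J_y/s .
\end{equation*}
The term $c_0s^{-k}$ contributes nothing to $H$ or to $\Delta M$.

\subsubsection{Parts \ref{S2} and \ref{S3}}
With $w=r/s$ we have $\phi(w)=wI_1/I_0\in(0,w]$. By \eqref{eq:Hy},
\begin{equation*}
 \frac{H_y}{A_y}=\frac{\nu-k\phi(w)}{m}=\xi_y>0 ,
\end{equation*}
and so $\phi<c$. Next, $1/\xi_y=1+kM_y/H_y$, and
\begin{equation*}
 \frac{M_y}{H_y}=\int_0^1\lambda^{\nu-1}\left(\frac{1+w}{1+\lambda w}\right)^md\lambda
\end{equation*}
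is increasing in $w$. Thus $\phi$ is nondecreasing. For $\lambda\geq m/w$ the integrand is at least $\lambda^{-k-1}(1+1/m)^{-m}\geq1/(3\lambda)$. Hence $\xi_y\leq3/\{k\log(w/m)\}$ for $w>m$, which is the stated bound on $c-\phi=m\xi_y/k$.

We have $\nabla M_y=-2mI_1(x-y)$, $J_y=mH_y/(1+w)$ and $\nabla H_y=-2J_y(x-y)/s$. These give
\begin{equation*}
 J_y/A_y=\rho_y,\qquad\sqrt s\,\nabla M_y/(2A_y)=g_y,\qquad\sqrt s\,\nabla H_y/(2A_y)=V_y .
\end{equation*}
Part \ref{S3} follows with $\omega(dy)=A_y\,\mu(dy)/A$ and $\omega(\{\infty\})=kc_0s^{-k}/A$.

\subsubsection{Part \ref{S4}}
We have $\|g_y\|^2=\phi^2/w\leq\phi<c$ and $0\leq\rho_y\leq m\xi_y\leq\nu$. Averaging over $\omega$ gives the first two claims. Since $\rho_yw=m\xi_y-\rho_y$, the Cauchy--Schwarz inequality gives
\begin{equation*}
 \|V\|^2\leq E_\omega[\rho_y]\,E_\omega[\rho_yw]=\rho(m\xi-\rho).
\end{equation*}
If $m\xi=\nu$, then $\omega$ is concentrated at $y=x$, and $g=0$. If $\mu\neq0$, then $J>0$.

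\subsection{Proof of Lemma \ref{lem:sure}}
\label{ap:sure}
From $A=kM+H$ we get
\begin{equation}\label{eq:Adot}
 \dot A=-(k+\rho)A,\qquad\nabla A=-\nabla\dot M=k\nabla M+\nabla H .
\end{equation}
Therefore $\dot g=(1/2+\rho)g-V$, which gives \eqref{eq:Gdot}. Since $\gamma=s\nabla M/(2A)$, Part \ref{S1} of Lemma \ref{lem:structure} gives
\begin{equation*}
 \dv\gamma=\frac{s\Delta M}{2A}-\frac{s\nabla M\cdot\nabla A}{2A^2}=-2\rho-2kG-2g\cdot V .
\end{equation*}
For $(x,u)\in\R^{p+n}$ and $s=\|u\|^2>0$, define $\Phi(x,u)=(2\gamma,\,Gu)$. Then
\begin{equation*}
 \Phi\cdot(x-\theta,u)=2\gamma\cdot(x-\theta)+\|\gamma\|^2=\|\delta_\pi-\theta\|^2-\|x-\theta\|^2 .
\end{equation*}
The divergence of $\Phi$ in $(x,u)$ is
\begin{equation*}
 2\dv\gamma+nG+2\dot G=-4\rho-8g\cdot V+(4\rho+n+2-4k)G=4D .
\end{equation*}
By Part \ref{S4} of Lemma \ref{lem:structure}, $D$ is bounded and $\|\Phi\|\leq C\|u\|$ for a constant $C$. So $\Phi$ extends continuously by $0$ to $u=0$.

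This set contributes nothing to the weak divergence. Indeed, multiply $\Phi$ by a smooth cutoff $\chi(\|u\|/h)$ which is $0$ near $u=0$ and $1$ for $\|u\|\geq h$. The divergence changes by a term that is bounded uniformly in $h$ and supported in $\{\|u\|\leq h\}$, and we may let $h\to0$.

Finally write $S=\|U\|^2$ with $U\sim N_n(0,\sigma^2I_n)$ independent of $X$. Gaussian integration by parts gives $E[\Phi(X,U)\cdot(X-\theta,U)]=4\sigma^2E[D]$.

\subsection{Proof of Lemma \ref{lem:sign}}
\label{ap:sign}
Where $g=0$ we have $D=-\rho<0$. Assume from now on that $\ell=\|g\|>0$.

\subsubsection{Part \ref{N1}}
By Part \ref{S4} of Lemma \ref{lem:structure},
\begin{equation*}
 D\leq-\bigl(\sqrt\rho-\ell\sqrt{m\xi-\rho}\bigr)^2-(\kappa-m\xi)\ell^2 ,
\end{equation*}
and $m\xi<\nu\leq\kappa$.

\subsubsection{Part \ref{N2}}
In the notation of Part \ref{S3} of Lemma \ref{lem:structure}, write $b=\|z\|$ and $z\cdot g=tb\ell$ with $t\in[-1,1]$. Let $\phi=\phi(b^2)$ and $q(b)=c-\phi(b^2)$. The function $q$ is positive and nonincreasing. From $\rho_y=kq(b)/(1+b^2)$ and $G=E_\omega[g_y\cdot g]$ we get
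\begin{equation}\label{eq:two}
 D+\kappa G=kE_\omega\left[\frac{q(b)(\ell^2+2tb\ell-1)}{1+b^2}\right],\qquad
 E_\omega\left[\ell+\frac{t\phi}{b}\right]=0 .
\end{equation}
Here $\phi/b$ is read as $0$ at $y=x$ and at $y=\infty$, and the first integrand is $0$ at $y=\infty$.

Put $b_0=c/\ell$ and $h=2q(b_0)/b_0>0$. By \eqref{eq:two} it suffices to prove
\begin{equation}\label{eq:lagrange}
 \frac{q(b)(\ell^2+2tb\ell-1)}{1+b^2}<h\left(\ell+\frac{t\phi}{b}\right).
\end{equation}
This is clear at $y=\infty$. Elsewhere both sides are affine in $t$, so we need only check $t=\pm1$. Recall that $\ell^2\leq c\leq1/3$.

Let $t=1$. If $b\leq b_0$, then $\ell^2+2b\ell-1\leq3c-1\leq0$. If $b>b_0$, the left side of \eqref{eq:lagrange} is less than $2q(b_0)\ell/b_0=h\ell$.

Let $t=-1$. The left side is negative, so we may assume $\ell<\phi/b$. Since $\phi\leq\min(b^2,c)$, this implies $\ell<b<b_0$. The left side is then at most $-q(b_0)/(1+b^2)$. On the other hand, $\phi^2(1+b^2)/b^2\leq c+c^2$, and so
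\begin{equation*}
 h\left(\frac\phi b-\ell\right)=\frac{2q(b_0)}{c}\,\ell\left(\frac\phi b-\ell\right)
 \leq\frac{q(b_0)\phi^2}{2cb^2}\leq\frac{1+c}{2}\,\frac{q(b_0)}{1+b^2}<\frac{q(b_0)}{1+b^2}.
\end{equation*}
This proves \eqref{eq:lagrange}.

\subsection{Proof of Lemma \ref{lem:small}}
\label{ap:small}
Let $Y_j$ be a gamma variable with shape $j$, and let $\pi_t=\pi*\nd_t$. The substitution $\eta=2y/s$ in \eqref{eq:M} and in its derivatives gives
\begin{equation*}
 \frac{\gamma(x,s)}{s}=\frac{1}{2k}\,\frac{E[\nabla\pi_{s/(2Y_k)}(x)]}{E[\pi_{s/(2Y_{k+1})}(x)]}.
\end{equation*}
For regular $\pi$, both $\gamma/s$ and $\dv\gamma/s$ are therefore bounded. As $(x,s)\to(\theta,0)$ they converge to $\nabla\log\pi(\theta)/(2k)$ and $\Delta\log\pi(\theta)/(2k)$, respectively. By Stein's identity the risk is $p+E[2\dv\gamma+\|\gamma\|^2/\sigma^2]$. Dominated convergence shows that the required limit is
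\begin{equation*}
 \frac nk\Delta\log\pi(\theta)+\frac{n(n+2)}{4k^2}\|\nabla\log\pi(\theta)\|^2 .
\end{equation*}
This is the stated expression, because $(n+2)/4=k-\kappa$.

\subsection{Proof of Lemma \ref{lem:compare}}
\label{ap:compare}
Let $Q(t)=\int_t^\infty f$, and let $h=f/Q$ be the hazard rate, with $h(0)=0$. From
\begin{equation*}
 \frac{1}{h(t)}=\int_0^\infty(1+v/t)^ke^{-v}dv
\end{equation*}
we see that $h$ is increasing, that $f\leq h\leq1$, and that $th(t)\geq t-k$.

Fix $x$. By Part \ref{S1} of Lemma \ref{lem:structure}, $H$ is the Laplace transform in $s$ of a positive measure on $(0,\infty)$. Hence there is a measure $\Lambda$ with
\begin{equation*}
 s^kH=\int f(us)\Lambda(du),\qquad s^kJ=\int us\,f(us)\Lambda(du).
\end{equation*}
By \eqref{eq:Adot}, $s\,\partial(s^kA)/\partial s=-s^kJ$. Give $\Lambda$ an atom at $u=0$ of mass $\lim_{s\to\infty}s^kA$. This leaves the two integrals above unchanged, and gives $s^kA=\int Q(us)\Lambda(du)$.

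Let $E_s$ denote expectation under the probability measure proportional to $Q(us)\Lambda(du)$. Then
\begin{equation*}
 \xi=E_s[h(us)],\qquad\rho=E_s[us\,h(us)].
\end{equation*}
Define $\Psi=E_s[us\,h(us)^2]$.

The functions $h(us)$ and $us\,h(us)$ both increase in $u$, so $\rho\xi\leq\Psi$ by Chebyshev's association inequality.

If $th(t)>1$, then $h(t)\geq th(t)/\{th(t)+k\}\geq1/(k+1)$. Hence $\{th(t)-1\}_+\leq(k+1)\,th(t)^2$ for all $t$, and Jensen's inequality gives $(\rho-1)_+\leq(k+1)\Psi$.

For the last claim let $\tau=6/5$ and $B=\tau^2/(2\tau-1)=36/35$. Then
\begin{equation*}
 f(\tau t)^2=B^kf(t)f((2\tau-1)t)\leq B^kf(t).
\end{equation*}
If $\tau t\leq k$, then $Q(\tau t)\geq Q(k)\geq f(k)$, and so $h(\tau t)^2\leq B^kf(k)^{-2}h(t)$. If $\tau t>k$, then $h(t)\geq f(k/\tau)\geq B^{-k}f(k)^2$ and $h(\tau t)\leq1$, and the same bound holds. With $s'=s/\tau$ it follows that
\begin{equation*}
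 \Psi(x,s)\leq K\,E_s[us'h(us')].
\end{equation*}
The ratio $Q(us')/Q(us)=\exp\{\int_{s'}^su\,h(uv)dv\}$ increases in $u$. Replacing $E_s$ by $E_{s'}$ can therefore only increase the mean of an increasing function of $u$. Thus $\Psi(x,s)\leq K\rho(x,s')$.

\subsection{Proof of Lemma \ref{lem:switch}}
\label{ap:switch}
Let $C$ be the $\chi^2_{p-2}$ distribution function, and write $r=\|x\|^2$ and $v=1/\eta$. For $b\geq0$,
\begin{equation*}
 \int_b^\infty\nd_{\tau+v}(x)\,d\tau=c_p\,r^{-\nu}\,C\left(\frac{r}{b+v}\right),
\end{equation*}
with $c_p$ depending only on $p$. Let $\psi_0$ and $\psi_1$ be the shrinkage factors for the first and second terms of \eqref{eq:counter}. Then
\begin{equation}\label{eq:mix}
 \psi=\frac{\varepsilon W_0\psi_0+W_1\psi_1}{\varepsilon W_0+W_1},\qquad
 W_j=\int_0^\infty v^{-k-2}e^{-s/(2v)}C\left(\frac{r}{b_j+v}\right)dv,
\end{equation}
where $b_0=0$ and $b_1=L+1$. Each $\psi_j$ is an $\eta$-weighted posterior mean of $v/(\tau+v)$. So $0<\psi_j<1$ and $\psi_1\leq\bar v/L$, where $\bar v$ is the mean of $v$ under the density proportional to the integrand of $W_1$. All estimates below are uniform over \eqref{eq:range}.

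\subsubsection{The first component}
We have $\psi_0=\phi(w)/w$ with $w=r/s$, and $w/m\to\infty$. Since $m/\nu\to1$, Part \ref{S2} of Lemma \ref{lem:structure} gives $\phi(w)=c\{1+o(1)\}$. Hence
\begin{equation}\label{eq:psi0}
 \psi_0=\{1+o(1)\}\frac{s}{2kL}.
\end{equation}
Next, $W_0=\Gamma(k+1)(2/s)^{k+1}E[C(2rY/s)]$, where $Y$ is a gamma variable with shape $k+1$. For large $p$ we have $C(r/s)\geq1/2$, and $P(Y\geq1/2)\geq e^{-1/2}$. Therefore
\begin{equation}\label{eq:W0}
 \log W_0=O(\log^2p).
\end{equation}

\subsubsection{The lower tail of $C$}
Let $0<z<2\nu$ and $d=\nu-z/2$. Up to a constant factor,
\begin{equation*}
 C(z)=z^\nu\int_0^\infty\exp(-\nu y-ze^{-y}/2)\,dy .
\end{equation*}
So $zC'(z)/C(z)=d+(z/2)E[1-e^{-Y}]$, where now $Y$ has density proportional to this integrand. The ratio of that density to $e^{-dy}$ is decreasing, so $E[Y]\leq1/d$. Thus
\begin{equation}\label{eq:tail}
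 d\leq zC'(z)/C(z)\leq d+\nu/d .
\end{equation}
Put
\begin{equation*}
 \Theta(v)=-\log C\left(\frac{pL}{L+1+v}\right),\quad
 \beta=\frac{p}{2L^2},\quad v_1=\sqrt{\frac L\beta},\quad e_p=\sqrt{\frac\beta L}\,\log p .
\end{equation*}
Note that $v_1=o(1/L)$ and $\log^2p=o(e_p)$. For $|v|\leq1/L$ and $z=pL/(L+1+v)$ we have $d=\{p/(2L)\}\{1+O(1/L)\}$. Hence \eqref{eq:tail} gives
\begin{equation*}
 \Theta'(v)=\beta\{1+O(1/L)\},\qquad|v|\leq1/L .
\end{equation*}
For $0\leq v\leq v_1$, \eqref{eq:range} allows us to write $r/(L+1+v)=pL/(L+1+v')$ with $v'-v=O(\sqrt{L/p}\,\log p)=o(1/L)$. Both $\beta(v'-v)$ and $\beta v_1/L$ are $O(e_p)$. Therefore
\begin{equation}\label{eq:linear}
 -\log C\left(\frac{r}{L+1+v}\right)=\Theta(0)+\beta v+O(e_p),\qquad0\leq v\leq v_1 .
\end{equation}

\subsubsection{The second component}
The function $s/(2v)+\beta v$ has its minimum $\sqrt{2\beta s}$ at $v_*=\sqrt{s/(2\beta)}=o(v_1)$. Also $\sqrt{2\beta s}/L=O(e_p)$. Integrating over $[v_*,v_*(1+1/L)]$ and using \eqref{eq:linear}, we get
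\begin{equation}\label{eq:W1low}
 \log W_1\geq-\Theta(0)-\sqrt{2\beta s}-O(e_p).
\end{equation}
For an upper bound on the integral over $(0,v_1]$, use \eqref{eq:linear} together with
\begin{gather*}
 \frac{s}{2v}+\beta v\geq\frac{s}{2vL}+\sqrt{2\beta s(1-1/L)},\\
 \int_0^\infty v^{-k-2}e^{-s/(2vL)}dv=\Gamma(k+1)(2L/s)^{k+1}=e^{O(\log^2p)} .
\end{gather*}
This part of $W_1$ is thus at most $\exp\{-\Theta(0)-\sqrt{2\beta s}+O(e_p)\}$.

For $v>v_1$ we use the monotonicity of $C$ and \eqref{eq:linear} at $v_1$. They give
\begin{equation*}
 \int_{v_1}^\infty(1+v)\,v^{-k-2}e^{-s/(2v)}C\left(\frac{r}{L+1+v}\right)dv
 \leq\exp\{-\Theta(0)-\sqrt{L\beta}+O(e_p)\}.
\end{equation*}
Since $\sqrt{2\beta s}+e_p=o(\sqrt{L\beta})$, \eqref{eq:W1low} shows that this is $o(v_1W_1)$. We conclude that $\bar v\leq2v_1$ for large $p$, and that
\begin{equation}\label{eq:W1}
 \log W_1=-\Theta(0)-\sqrt{2\beta s}+O(e_p),\qquad\psi_1=O(\sqrt{L/p}).
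\end{equation}

\subsubsection{The choice of $\varepsilon$}
Take $\varepsilon=\exp\{-\Theta(0)-\sqrt{2\beta s_0}\}$. By \eqref{eq:W0} and \eqref{eq:W1},
\begin{equation*}
 \log\frac{W_1}{\varepsilon W_0}=\sqrt{2\beta}\,(\sqrt{s_0}-\sqrt s)+O(e_p).
\end{equation*}
If $|s-s_0|\geq L^{-1/4}$, the first term has absolute value at least $\sqrt\beta\,L^{-1/4}/(2\log p)$. This is of larger order than both $e_p$ and $\log p$. So for large $p$, the ratio $W_1/(\varepsilon W_0)$ exceeds $p$ when $s\leq s_0-L^{-1/4}$ and is less than $1/p$ when $s\geq s_0+L^{-1/4}$. The lemma follows from \eqref{eq:mix}, \eqref{eq:psi0} and \eqref{eq:W1}.

\begin{thebibliography}{99}

\bibitem[Armitage and Gardiner(2001)]{AG-2001}
Armitage, D.~H. and Gardiner, S.~J. (2001). \emph{Classical Potential Theory}. Springer, London.

\bibitem[Bhagwat et~al.(2026)]{BSG-2026}
Bhagwat, P., Strawderman, W.~E. and George, E.~I. (2026). Proper Bayes minimax multiple shrinkage estimation. arXiv:2607.23717.

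\bibitem[Cellier et~al.(1989)]{CFR-1989}
Cellier, D., Fourdrinier, D. and Robert, C. (1989). Robust shrinkage estimators of the location parameter for elliptically symmetric distributions. \emph{J. Multivariate Anal.} \textbf{29} 39--52.

\bibitem[Fourdrinier and Strawderman(2010)]{FS-2010}
Fourdrinier, D. and Strawderman, W.~E. (2010). Robust generalized Bayes minimax estimators of location vectors for spherically symmetric distributions with unknown scale. \emph{IMS Collections} \textbf{6} 249--262.

\bibitem[Fourdrinier et~al.(1998)]{FSW-1998}
Fourdrinier, D., Strawderman, W.~E. and Wells, M.~T. (1998). On the construction of Bayes minimax estimators. \emph{Ann. Statist.} \textbf{26} 660--671.

\bibitem[George(1986)]{George-1986}
George, E.~I. (1986). Minimax multiple shrinkage estimation. \emph{Ann. Statist.} \textbf{14} 188--205.

\bibitem[Kubokawa(1991)]{Kubokawa-1991}
Kubokawa, T. (1991). An approach to improving the James--Stein estimator. \emph{J. Multivariate Anal.} \textbf{36} 121--126.

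\bibitem[Lin and Tsai(1973)]{Lin-Tsai-1973}
Lin, P.-E. and Tsai, H.-L. (1973). Generalized Bayes minimax estimators of the multivariate normal mean with unknown covariance matrix. \emph{Ann. Statist.} \textbf{1} 142--145.

\bibitem[Maruyama(2003)]{Maruyama-2003}
Maruyama, Y. (2003). A robust generalized Bayes estimator improving on the James--Stein estimator for spherically symmetric distributions. \emph{Statist. Decisions} \textbf{21} 69--77.

\bibitem[Maruyama and Strawderman(2005)]{MS-2005}
Maruyama, Y. and Strawderman, W.~E. (2005). A new class of generalized Bayes minimax ridge regression estimators. \emph{Ann. Statist.} \textbf{33} 1753--1770.

\bibitem[Maruyama and Strawderman(2017)]{MS-2017}
Maruyama, Y. and Strawderman, W.~E. (2017). A sharp boundary for SURE-based admissibility for the normal means problem under unknown scale. \emph{J. Multivariate Anal.} \textbf{162} 134--151.

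\bibitem[Maruyama and Strawderman(2020)]{MS-2020}
Maruyama, Y. and Strawderman, W.~E. (2020). Admissible Bayes equivariant estimation of location vectors for spherically symmetric distributions with unknown scale. \emph{Ann. Statist.} \textbf{48} 1052--1071.

\bibitem[Maruyama and Strawderman(2023)]{MS-2023}
Maruyama, Y. and Strawderman, W.~E. (2023). On admissible estimation of a mean vector when the scale is unknown. \emph{Bernoulli} \textbf{29} 153--180.

\bibitem[Matsuda and Komaki(2015)]{Matsuda-Komaki-2015}
Matsuda, T. and Komaki, F. (2015). Singular value shrinkage priors for Bayesian prediction. \emph{Biometrika} \textbf{102} 843--854.

\bibitem[Stein(1981)]{Stein-1981}
Stein, C.~M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9} 1135--1151.

\bibitem[Strawderman(1973)]{Strawderman-1973}
Strawderman, W.~E. (1973). Proper Bayes minimax estimators of the multivariate normal mean vector for the case of common unknown variances. \emph{Ann. Statist.} \textbf{1} 1189--1194.

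\bibitem[Wells and Zhou(2008)]{Wells-Zhou-2008}
Wells, M.~T. and Zhou, G. (2008). Generalized Bayes minimax estimators of the mean of multivariate normal distribution with unknown variance. \emph{J. Multivariate Anal.} \textbf{99} 2208--2220.

\end{thebibliography}
\end{document}
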